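\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{Id}

\begin{document}
\title{Optimal $\Gamma$-structures on Lagrangian Grassmannians and a characterization of $\Gamma$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

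\begin{abstract}
For $n=2m+1$ the Lagrangian Grassmannian of $\R^{2n}$ has a product with mapping degrees $p$ and $q$ if and only if $2^m$ divides $p$ or $q$. We prove the corresponding sharp bound for simply connected irreducible compact symmetric spaces, and we characterize $\Gamma$-manifolds with no assumption on the fundamental group.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Let $\L\cong U(n)/O(n)$ be the Grassmannian of unoriented Lagrangian subspaces of $\R^{2n}$. It is orientable exactly for $n$ odd \cite{Fu}. If its points are viewed as orthogonal anti-symplectic involutions, conjugation defines a product
\[
\Theta:\L\times\L\to\L,\qquad (R,S)\mapsto RSR.
\]
Albers, Frauenfelder and Solomon \cite{AFS} showed that for $n$ odd this product is non-trivial in the following sense, which is due to Hopf \cite{Ho}. In this article we determine the mapping degrees of all products on $\L$, and we determine which manifolds have a non-trivial product. Manifolds are smooth and connected, and maps are continuous.

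\begin{Def}
Let $M$ be a closed orientable manifold. A \emph{product} on $M$ is a map $\Psi:M\times M\to M$. Its \emph{type} is the pair
\[
(p,q)=\big(\deg\Psi(\cdot,y_0),\ \deg\Psi(x_0,\cdot)\big).
\]
If $pq\neq0$, then $\Psi$ is a \emph{$\Gamma$-structure}. A manifold admitting one is a \emph{$\Gamma$-manifold}.
\end{Def}

For $n=2m+1$ the product $\Theta$ has type $(2^{m+1},\pm1)$ by \cite[Proposition 2.1]{AFS}. Our first result shows that one factor of $2$ can be saved, and no more.

\begin{Thm}\label{thm:types}
Let $n=2m+1$. A pair of integers $(p,q)$ is the type of a product on $\L$ if and only if $2^m$ divides $p$ or $2^m$ divides $q$. In particular, the minimum of $|pq|$ over all $\Gamma$-structures on $\L$ is $2^m$.
\end{Thm}

We call a rational cohomology ring \emph{exterior} if it is an exterior algebra on generators of odd degree. Hopf \cite[Satz 1]{Ho} proved that $\Gamma$-manifolds have exterior cohomology. The strongest converse that we know is due to Hanke and Quast \cite[Theorem 1]{HQ}: the condition is sufficient if $M$ is a nilpotent space. The next theorem needs no such hypothesis. We write $\wt M$ for the universal cover.

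\begin{Thm}\label{thm:char}
Let $M$ be a closed orientable manifold, $\pi=\pi_1(M)$ and $k=b_1(M)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is a $\Gamma$-manifold.
\item[(ii)] Some map from a product of odd-dimensional spheres to $M$ induces an isomorphism in rational cohomology.
\item[(iii)] The following three conditions hold.
\begin{enumerate}
\item[(a)] $H^*(M;\Q)$ is exterior.
\item[(b)] $\pi$ acts trivially on $H_*(\wt M;\Q)$.
\item[(c)] There is a map $T^k\to M$ such that the image of $\pi_1(T^k)$ has finite index in $\pi$.
\end{enumerate}
\end{enumerate}
\end{Thm}

For most purposes condition (c) is a property of the group $\pi$.

\begin{Cor}\label{cor:fg}
Suppose that $b_1(M)\leq2$ or that $H_*(\wt M;\Z)$ is finitely generated. Then $M$ is a $\Gamma$-manifold if and only if \textup{(a)} and \textup{(b)} hold and the commutator subgroup of $\pi$ is finite.
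\end{Cor}

\begin{Rmk}
A nilpotent manifold satisfying (a) has finitely generated homotopy groups and the rational homotopy type of a product of odd-dimensional spheres. So Corollary \ref{cor:fg} contains \cite[Theorem 1]{HQ}. The hypothesis of the corollary cannot be dropped. In Example \ref{ex} we construct an $8$-manifold with $\pi=\Z^3$ which satisfies (a) and (b) and is not a $\Gamma$-manifold. The obstruction is $2$-torsion in the homology of its universal cover.
\end{Rmk}

The product $\Theta$ is an instance of a general construction. A compact Riemannian symmetric space $P$ with geodesic symmetries $s_x$ has the \emph{canonical product} $\Theta(x,y)=s_x(y)$. This includes the product $gh^{-1}g$, proposed in \cite{AFS}, on each component of the fixed point set of an involutive anti-automorphism of a compact Lie group.

\begin{Thm}\label{thm:sym}
Let $P$ be an orientable compact symmetric space.
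\begin{enumerate}
\item The canonical product is a $\Gamma$-structure if and only if $H^*(P;\Q)$ is exterior. If there are $r$ generators, its type is $(2^r,(-1)^r)$.
\item Suppose that $H^*(P;\Q)$ is exterior on $r$ generators, and that $P$ is simply connected, irreducible, and neither a Lie group nor $S^7$. If $(p,q)$ is the type of a product on $P$, then $2^r$ divides $p$ or $q$. Hence the canonical product minimizes $|pq|$ among all $\Gamma$-structures.
\end{enumerate}
\end{Thm}

The excluded spaces in (2) have products of type $(1,1)$, and for spheres (2) is Adams' theorem \cite{Ad}. The equivalence in (1) was proved in \cite[Theorem 3]{HQ}, by reduction to irreducible spaces, under the assumption that the isotropy groups in the transvection group are connected. Related degree computations go back to Harris \cite{Ha} and Araki \cite{Ar2}. Our proof of (1) is a few lines long and uses neither this assumption nor the classification. It is asked in \cite{HQ} whether an orientable compact symmetric space with exterior cohomology can violate the assumption. We show in Proposition \ref{prop:iso} that it cannot. We do not determine the optimal type on general reducible or non-simply connected symmetric spaces.

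\begin{Rmk}
The divisibility statements rest on a dichotomy: the degree of a self-map is either odd or divisible by $2^r$. The model for this is the case of $SU(3)$, see \cite{Pu,LN}. It is known that the spaces in (2) are not H-spaces, compare \cite{KMMT}, and Proposition \ref{prop:X}(2) below is a special case of Browder's theory \cite{Br}. We give direct proofs of the mod $2$ statements that we need.
\end{Rmk}

For a connected graded algebra $H$ we write $I$ for the ideal of elements of positive degree and $QH=I/I^2$. We use repeatedly that an endomorphism of an exterior algebra acts on the top degree by its determinant on $QH$.

\section{Proof of Theorem \ref{thm:types}}

As in \cite{AFS}, we identify $\L$ with the symmetric unitary matrices, so that $\Theta(A,B)=A\overline BA$. The matrices of determinant $1$ form the simply connected manifold $X\cong SU(n)/SO(n)$. Let $D_t$ be the diagonal matrix with $m+1$ entries $e^{it}$ and $m$ entries $e^{-it}$. Since $\det D_t=e^{it}$ and $D_{t+\pi}=-D_t$, the map
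\[
S^1\times X\to\L,\qquad (e^{2it},A)\mapsto D_tAD_t
\]
is a well-defined diffeomorphism. For a self-map $f$ of $S^1\times X$, let $a(f)$ be the integer by which it acts on $H^1$. Let $f_X$ be its restriction to $\{1\}\times X$ followed by the projection to $X$. The K\"unneth formula gives
\begin{equation}\label{eq:split}
\deg f=a(f)\deg f_X.
\end{equation}
The map $A\mapsto A^2$ of $\L$ has $a=2$ and degree $2^{m+1}$. Hence the restriction of $\Theta$ to $X$ has type $(2^m,\pm1)$; this also follows from Theorem \ref{thm:sym}(1). For $a,b\in\Z$ the product
\[
\big((z,A),(w,B)\big)\mapsto(z^aw^b,\ A\overline BA)
\]
on $S^1\times X$ therefore has type $(2^ma,\pm b)$. Exchanging the variables, we obtain all the types in the theorem.

Conversely, a product of type $(p,q)$ on $\L$ induces, by restriction and projection, a product of some type $(p',q')$ on $X$. By \eqref{eq:split}, $p$ is a multiple of $p'$ and $q$ is a multiple of $q'$. So the following proposition completes the proof.

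\begin{Prop}\label{prop:X}
Let $m\geq1$.
\begin{enumerate}
\item The degree of a self-map of $X$ is odd or divisible by $2^m$.
\item No product on $X$ has two odd degrees.
\end{enumerate}
\end{Prop}

\begin{proof}
By Borel's computations \cite{Bo1,Bo2}, see also \cite[Chapter III]{MT}, the ring $H^*(X;\Q)$ is exterior on $m$ generators, and
\[
H:=H^*(X;\F_2)=\F_2[w_2,\ldots,w_n]/(w_2^2,\ldots,w_n^2).
\]
Here the $w_j$ are the Stiefel--Whitney classes of the bundle $SU(n)\to X$. We set $w_0=1$, and $w_j=0$ for $j=1$ and $j>n$. Wu's formula gives
\begin{equation}\label{eq:wu}
\Sq^1w_{2k}=w_{2k+1},\qquad \Sq^1w_{2k+1}=0,\qquad \Sq^{k}w_{k+1}\equiv w_{2k+1}\mod I^2.
\end{equation}

(1) Let $f$ be a self-map, and write $f^*w_j\equiv\alpha_jw_j$ modulo $I^2$, with $\alpha_j\in\F_2$. Steenrod squares preserve $I^2$, so \eqref{eq:wu} yields
\[
\alpha_{2k}=\alpha_{2k+1}=\alpha_{k+1},\qquad 1\leq k\leq m.
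\]
Since $k+1<2k$ for $k\geq2$, all $\alpha_j$ are equal. If they are $1$, then $f^*$ is an automorphism of $H$ and $\deg f$ is odd. Assume that they are $0$, that is, $f^*I\subset I^2$.

The complex $(H,\Sq^1)$ is the tensor product of the subcomplexes with bases $1$, $w_{2k}$, $w_{2k+1}$, $w_{2k}w_{2k+1}$. Its homology $E$ is therefore the exterior algebra on the classes $z_k=[w_{2k}w_{2k+1}]$ of degree $4k+1$, for $1\leq k\leq m$. Since $\Sq^1$ preserves the length of monomials in the $w_j$, a cycle in $I^4$ represents a decomposable element of $E$. Thus each $f^*z_k$ is decomposable.

Now $\dim E=2^m=\dim H^*(X;\Q)$, so the Bockstein spectral sequence stops at $E$. This means that there is a natural ring isomorphism
\[
E\cong R\otimes\F_2,\qquad R=H^*(X;\Z_{(2)})/\text{torsion}.
\]
Lift $z_k$ to $x_k\in R$. By Nakayama's lemma, $R$ is the exterior algebra over $\Z_{(2)}$ on $x_1,\ldots,x_m$. Modulo decomposables we have $f^*x_k\equiv a_kx_k$, and $a_k\in2\Z_{(2)}$ because $f^*z_k$ is decomposable. Hence $\deg f=a_1\cdots a_m$ is divisible by $2^m$.

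(2) Suppose that $\lambda=\Psi(\cdot,x_0)$ and $\rho=\Psi(x_0,\cdot)$ have odd degree. By Poincar\'e duality, $\lambda^*$ and $\rho^*$ are automorphisms of $H$. The ring homomorphism
\[
\Delta=\big((\lambda^*)^{-1}\otimes(\rho^*)^{-1}\big)\circ\Psi^*:H\to H\otimes H
\]
commutes with Steenrod squares, and
\[
\overline\Delta(x):=\Delta(x)-x\otimes1-1\otimes x\in I\otimes I\qquad\text{for }x\in I.
\]
As $H^1=0$, we have $\overline\Delta(w_2)=0$. By the Cartan formula, $\overline\Delta$ vanishes on every class obtained from $w_2$ by Steenrod squares. Lemma \ref{lm:newton} below provides such a class which is a non-empty sum of distinct monomials $w_iw_j$ with $i$ odd and $j$ even. But the image of $\overline\Delta(w_iw_j)$ in $QH\otimes QH$ is $w_i\otimes w_j+w_j\otimes w_i$, and these elements are linearly independent. This is a contradiction.
\end{proof}

\begin{Lemma}\label{lm:newton}
Let $N$ be the least number of the form $2^l+1$ which exceeds $n$. Then
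\[
\Sq^{2^{l-1}}\cdots\Sq^2\Sq^1w_2=\sum_{i\text{ odd}}w_iw_{N-i}.
\]
The right hand side is decomposable and contains the non-zero monomial $w_nw_{N-n}$.
\end{Lemma}

\begin{proof}
Write $w(T)=\sum w_jT^j=\prod_a(1+t_aT)$ with formal roots $t_a$, and let $\sigma_j=\sum_at_a^j\in H$. Newton's identities and the relation $w(T)^2=1$ give
\[
\sum_{j\geq1}\sigma_jT^j=Tw'(T)/w(T)=Tw'(T)w(T),\qquad\text{so}\qquad \sigma_j=\sum_{i\text{ odd}}w_iw_{j-i}.
\]
In particular $\sigma_3=w_3=\Sq^1w_2$. For $j$ odd we have $\Sq^{j-1}t_a^j=t_a^{2j-1}$, and thus $\Sq^{j-1}\sigma_j=\sigma_{2j-1}$. The formula follows by induction. Finally, $n$ and $N$ are odd and $2^{l-1}+1\leq n<N$. Hence $w_N=0$ and $2\leq N-n\leq n-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:char}}

We use two results of Serre \cite{Se}. First, on a finite complex every rational cohomology class of odd degree $d$ has a non-zero multiple which is pulled back from $S^d$. Second, a map of simply connected spaces which is an isomorphism in rational homology is an isomorphism on rational homotopy groups. We also recall that on an odd-dimensional sphere the canonical product has type $(2,-1)$.

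Suppose that $h:S\to M$ is as in (ii). Then $H^*(M;\Q)$ is exterior, and Serre's first result applied to the generators gives a map $g:M\to S$ which is an isomorphism in rational cohomology. Both $g$ and $h$ have non-zero degree. If $\Theta$ is the canonical product of $S$, then $h\circ\Theta\circ(g\times g)$ is a $\Gamma$-structure on $M$. So (ii) implies (i). The other two implications are the following propositions.

\begin{Prop}
Condition \textup{(i)} implies \textup{(iii)}.
\end{Prop}

\begin{proof}
Condition (a) is Hopf's theorem. Let $\Psi$ be a $\Gamma$-structure. After a homotopy, $\Psi(x_0,x_0)=x_0$. Put $\lambda=\Psi(\cdot,x_0)$ and $\rho=\Psi(x_0,\cdot)$. These maps have non-zero degree, so they are bijective on $H_*(M;\Q)$.

We start from an observation of Kotschick recorded in \cite{HQ}. The subgroups $A=\lambda_*\pi$ and $B=\rho_*\pi$ have finite index and commute elementwise. Hence $Z=A\cap B$ has finite index in $\pi$ and is central in $A$. The composition $\pi\twoheadrightarrow A\subset\pi$ is bijective on $H_1(\,\cdot\,;\Q)$, so $H_1(A;\Q)\cong\Q^k$. By the transfer, $Z\otimes\Q\cong H_1(A;\Q)$. Thus the finitely generated abelian group $Z$ has rank $k$.

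To prove (c), we construct based maps $f_j:T^j\to M$, for $0\leq j\leq k$, which are injective on $H_1(\,\cdot\,;\Q)$. Given $f_{j-1}$, choose a loop $\gamma$ such that $\rho_*[\gamma]$ is not in $\lambda_*(f_{j-1})_*H_1(T^{j-1};\Q)$, and set
\[
f_j(t,z)=\Psi(f_{j-1}(t),\gamma(z)).
\]
The group $\Lambda=(f_k)_*\pi_1(T^k)$ is free abelian of rank $k$. It meets $Z$ in a subgroup of rank $k$, so it has finite index in $\pi$.

To prove (b), let $V=H_*(\wt M;\Q)$. Choose a base point $\wt x_0$ over $x_0$, and let $\wt\Psi,\wt\lambda,\wt\rho$ be the based lifts. The group $\Lambda$ injects into $H_1(M;\Q)$, so $\lambda_*$ is injective on $\Lambda$. Hence $\lambda$ lifts to a map between the finite covers belonging to $\Lambda$ and $\lambda_*\Lambda$ which is bijective on $\pi_1$ and has degree $d\neq0$. Consequently $\wt\lambda$ is a proper map of degree $d$. For a compactly supported cohomology class $\xi$ we have
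\[
\wt\lambda_*\big(\wt\lambda^*\xi\cap[\wt M]\big)=d\,\xi\cap[\wt M].
\]
By Poincar\'e duality, $\wt\lambda_*:V\to V$ is onto. The same holds for $\wt\rho_*$.

For $\beta\in\pi$ we have $\rho_*(\beta)\circ\wt\lambda=\wt\Psi(\cdot,\beta\wt x_0)$, and this map is homotopic to $\wt\lambda$. Since $\wt\lambda_*$ is onto, $B$ acts trivially on $V$. The cellular chain complex of $\wt M$ is finitely generated over the Noetherian ring $\Q[Z]$, hence so is $V$. As $Z\subset B$ acts trivially, $V$ is finite dimensional. Therefore $\wt\rho_*$ is bijective. The identity $\wt\rho\circ\beta=\rho_*(\beta)\circ\wt\rho$ now gives $\wt\rho_*\beta_*=\wt\rho_*$, so every $\beta\in\pi$ acts trivially on $V$.
\end{proof}

\begin{Prop}
Condition \textup{(iii)} implies \textup{(ii)}.
\end{Prop}

\begin{proof}
Let $\Lambda\subset\pi$ be the image of the map in (c). It has finite index, so it spans $H_1(M;\Q)$. Being a quotient of $\Z^k$, it is therefore isomorphic to $\Z^k$. Let $N\to M$ be the corresponding cover, and let
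\[
g:N\to S=T^k\times S^{n_1}\times\cdots\times S^{n_r}
\]
be the map of Lemma \ref{lm:model} below. We take all maps to be based. The map in (c) lifts to a map $h_0:T^k\to N$ which is bijective on $\pi_1$. We extend it successively to maps
\[
h_i:Y_i=T^k\times S^{n_1}\times\cdots\times S^{n_i}\to N
\]
such that $gh_i|_{S^{n_i}}$ represents a non-zero multiple of the inclusion $\iota_i\in\pi_{n_i}(S)$.

Suppose that $h_{i-1}$ is given. Let $o\in S^{n_i}$ be the base point and $\mu(z,w)=s_zs_o(w)$. Then $\mu(o,w)=w$, and $\mu(\cdot,o)$ has degree $2$. Define $G:Y_{i-1}\times S^{n_i}\to S$ by letting $G(y,z)$ be the point $gh_{i-1}(y)$ with its $S^{n_i}$-coordinate $w$ replaced by $\mu(z,w)$. Then $G$ represents an element of
\[
\pi_{n_i}\big(\Map(Y_{i-1},S),\,gh_{i-1}\big)
\]
whose evaluation at the base point of $Y_{i-1}$ is $2\iota_i$. By Lemma \ref{lm:map} below, a non-zero multiple of this element comes from $\pi_{n_i}(\Map(Y_{i-1},N),h_{i-1})$. A representative of a preimage is the required map $h_i$.

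The fundamental classes of the circle and sphere factors of $S$ span a subspace of $H_*(S;\Q)$ dual to $QH^*(S;\Q)$. By construction, $gh_r$ maps this subspace isomorphically to itself. So $gh_r$ is an isomorphism in rational cohomology. The same is then true of $h_r$, and of its composition with $N\to M$.
\end{proof}

\begin{Lemma}\label{lm:model}
Assume (a) and (b). Let $\Lambda\cong\Z^k$ be a subgroup of finite index in $\pi$, with associated cover $N\to M$. Then $[\pi,\pi]$ is finite and $H^*(M;\Q)\to H^*(N;\Q)$ is an isomorphism. Moreover, there is a map
\[
g:N\to S=T^k\times S^{n_1}\times\cdots\times S^{n_r},\qquad n_i\geq3\text{ odd},
\]
which is an isomorphism on $\pi_1$, on rational cohomology, and on $\pi_j\otimes\Q$ for all $j\geq2$.
\end{Lemma}

\begin{proof}
The projection $\pi\to H_1(M;\Z)/\text{torsion}\cong\Z^k$ maps $\Lambda$ onto a subgroup of finite index. So it is injective on $\Lambda$, and its kernel is finite. It follows that $[\pi,\pi]$ is finite and that $H^*(\pi;\Q)\to H^*(\Lambda;\Q)$ is an isomorphism. By (b), the Cartan--Leray spectral sequences of $\wt M\to M$ and $\wt M\to N$ have constant coefficients. They are therefore isomorphic from the second page on, and $H^*(M;\Q)\cong H^*(N;\Q)$.

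Define $g$ by the classifying map $N\to B\Lambda=T^k$ together with maps to spheres realizing multiples of the generators of degree at least $3$. It is an isomorphism on $\pi_1$ and on rational cohomology. Replace $g$ by an inclusion and put $W_j=H_j(\wt S,\wt N;\Q)$. By the long exact sequence and (b), $W_j$ is an extension of two trivial $\Lambda$-modules. So its module of coinvariants $(W_j)_\Lambda$ is non-zero whenever $W_j$ is. If $j$ were the least index with $W_j\neq0$, we would get $H_j(S,N;\Q)\cong(W_j)_\Lambda\neq0$, which is false. Thus $\wt N\to\wt S$ is an isomorphism in rational homology, and Serre's second result applies.
\end{proof}

\begin{Lemma}\label{lm:map}
For a finite complex $Y$, a map $h:Y\to N$ and $j\geq3$, the map $g$ induces an isomorphism
\[
\pi_j(\Map(Y,N),h)\otimes\Q\to\pi_j(\Map(Y,S),gh)\otimes\Q.
\]
\end{Lemma}

\begin{proof}
We argue by induction on the number of cells, starting with $Y=\emptyset$. If $Y=Y'\cup e^d$, the restriction fibration gives a natural exact sequence of abelian groups
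\[
\pi_{j+1}\Map(Y',N)\to\pi_{j+d}N\to\pi_j\Map(Y,N)\to\pi_j\Map(Y',N)\to\pi_{j+d-1}N,
\]
and likewise for $S$. Since $j+d-1\geq2$, the claim follows from Lemma \ref{lm:model} and the five lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
Necessity follows from Theorem \ref{thm:char} and Lemma \ref{lm:model}. Conversely, assume (a), (b) and that $[\pi,\pi]$ is finite. We have to verify (c). Each of the finitely many generators of $\pi$ has a finite conjugacy class, so the center has finite index. Hence $\pi$ has a central subgroup $\Lambda\cong\Z^k$ of finite index. If $k\leq2$, the inclusion $\Lambda\to\pi$ is induced by a map $T^k\to M$, because $T^k$ has no cells of dimension greater than $2$.

If $H_*(\wt M;\Z)$ is finitely generated, then so are the higher homotopy groups of $M$. The homotopy fiber $\Phi$ of the map $g$ in Lemma \ref{lm:model} is then simply connected, with finite homotopy groups. We try to lift the inclusion $T^k\to S$ to $N$. The obstructions lie in the groups $H^{j+1}(T^k;\pi_j\Phi)$, with local coefficients. Each class in such a group is killed by a cellular covering $z\mapsto z^\nu$ of $T^k$: one such covering makes the coefficients constant, and a second one, with $\nu=|\pi_j\Phi|$, annihilates the class. After finitely many steps we have lifted the composition of a covering of $T^k$ with the inclusion. This gives (c).
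\end{proof}

\begin{Ex}\label{ex}
None of (a), (b), (c) follows from the other two. The sphere $S^2$ violates only (a). The quotient of $S^2\times S^3$ by the antipodal map times a reflection is an orientable rational homology sphere with $\pi=\Z/2$, and it violates only (b).

For (c), let $Y$ be obtained from the $2$-skeleton of $T^3$ by attaching a $3$-cell along twice the attaching map of the top cell. Then $\pi:=\pi_1(Y)=\Z^3$, and the cellular chain complexes of $\wt Y$ and $\R^3$ are isomorphic over $\Q[\pi]$. There is a map $c:Y\to T^3$ which is the identity on the $2$-skeleton and has degree $2$ on the top cell. Every lift $c':Y'\to T'$ to corresponding finite covers is zero on $H_3(\,\cdot\,;\F_2)$. Suppose that $f:T^3\to Y$ had image of finite index on $\pi_1$. It would lift to a map $f':T^3\to Y'$ which is bijective on $\pi_1$. Then $c'f'$ would be a homotopy equivalence of tori which is zero on $H_3(\,\cdot\,;\F_2)$. So there is no such $f$.

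Replace $Y$ by a homotopy equivalent $3$-dimensional polyhedron in $\R^9$. Let $U$ be a smooth regular neighborhood and $M=\partial U$. By general position, $M\to U\simeq Y$ is bijective on $\pi_1$. Hence $M$ violates (c), once we know that $b_1(M)=3$, which is clear from $\pi_1(M)=\Z^3$. By Lefschetz duality,
\[
H_j(\wt U,\wt M;\Q)\cong H^{9-j}(Y;\Q[\pi])\cong H_c^{9-j}(\R^3;\Q).
\]
Since $\wt U$ is rationally acyclic, $\wt M$ has the rational homology of $S^5$, with trivial action of $\pi$. The Cartan--Leray spectral sequence collapses for degree reasons, so $H^*(M;\Q)\cong H^*(T^3\times S^5;\Q)$ as rings. Thus $M$ satisfies (a) and (b), but it is not a $\Gamma$-manifold.
\end{Ex}

\section{Proof of Theorem \ref{thm:sym}}

Fix $o\in P$ and put $\theta=\Theta(\cdot,o)$. The other partial map is $s_o$, which has degree $(-1)^{\dim P}$. If $H^*(P;\Q)$ is exterior on $r$ generators, then $\dim P\equiv r$ modulo $2$. So part (1) follows from Hopf's theorem and the next proposition.

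\begin{Prop}\label{prop:theta}
On any compact symmetric space, $\theta^*$ acts on $QH^j(P;\R)$ as multiplication by $1-(-1)^j$.
\end{Prop}

\begin{proof}
We first recall Cartan's observation that $s_o^*=(-1)^j$ on $H^j(P;\R)$. Indeed, harmonic forms are invariant under the identity component of the isometry group, which acts transitively. If $\omega$ is a harmonic $j$-form, then $s_o^*\omega$ and $(-1)^j\omega$ are harmonic and agree at $o$, so they are equal.

For $\xi\in H^j(P;\R)$ with $j>0$ we have
\[
\Theta^*\xi\equiv\theta^*\xi\otimes1+1\otimes s_o^*\xi\mod I\otimes I.
\]
Now restrict to the diagonal. Since $\Theta(x,x)=x$, we obtain $\xi\equiv\theta^*\xi+(-1)^j\xi$ modulo $I^2$.
\end{proof}

We turn to part (2). The simply connected irreducible compact symmetric spaces with exterior cohomology are the simple Lie groups, the odd-dimensional spheres, and
\[
SU(2r+1)/SO(2r+1),\qquad SU(2r+2)/Sp(r+1),\qquad E_6/F_4,
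\]
see \cite[Chapter XI]{GHV} and \cite{HQ}. A product of type $(p,q)$ on $S^d$ yields a map of Hopf invariant $\pm pq$, so $pq$ is even unless $d=1,3,7$ by \cite{Ad}. The first of the displayed spaces is covered by Proposition \ref{prop:X}. It remains to treat the other two.

\begin{Prop}
Let $P=SU(2r+2)/Sp(r+1)$ with $r\geq1$, or $P=E_6/F_4$ with $r=2$.
\begin{enumerate}
\item The degree of a self-map of $P$ is odd or divisible by $2^r$.
\item No product on $P$ has two odd degrees.
\end{enumerate}
\end{Prop}

\begin{proof}
We use the following known facts. For $P=SU(2r+2)/Sp(r+1)$, the projection identifies $H^*(P;\Z)$ with the exterior subalgebra of $H^*(SU(2r+2);\Z)$ on the standard primitive generators of degrees $5,9,\ldots,4r+1$, see \cite{Bo2} and \cite[Chapter III]{MT}. For $P=E_6/F_4$, the ring $H^*(P;\Z)$ is exterior on classes $x_9,x_{17}$, and $\Sq^8x_9=x_{17}$ modulo $2$, see \cite{Ar1}.

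In both cases there is a map $i:A\to P$ such that $i^*$ kills decomposables and induces an isomorphism $QH^*(P;\Z)\cong\wt H^*(A;\Z)$. For $E_6/F_4$, take the $17$-skeleton of a cell structure $S^9\cup e^{17}\cup e^{26}$. In the other case, let $R(z,\ell)$ be the unitary map which multiplies the complex line $\ell$ by $z\in S^1$ and fixes $\ell^\perp$. The standard map
\[
\Sigma\C P^{2r+1}\to SU(2r+2),\qquad (z,\ell)\mapsto R(z,\ell_0)^{-1}R(z,\ell)
\]
pulls the primitive generators back to generators. If $\ell$ and $\ell'$ span the same quaternionic line, then $R(z,\ell')^{-1}R(z,\ell)$ lies in the group $SU(2)=Sp(1)$ of that line. So the induced map to $P$ factors through $A=\Sigma\HH P^r$, which gives $i$.

(1) A self-map $f$ multiplies the generators of $QH^*(P;\Z)$ by integers $a_1,\ldots,a_r$, listed by increasing degree, and $\deg f=a_1\cdots a_r$. It suffices to show that the $a_j$ have the same parity. For $E_6/F_4$ this follows from $\Sq^8x_9=x_{17}$.

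In the other case we use complex $K$-theory. Let $t^2$ generate $H^4(\HH P^r;\Z)$. The group $K^1(A)=\wt K^0(\HH P^r)$ has a basis $\zeta,\ldots,\zeta^r$ with $\ch\zeta=e^t+e^{-t}-2$. The Adams operation $\psi^\nu\zeta$ is a monic polynomial of degree $\nu$ in $\zeta$, so $\psi^1\zeta,\ldots,\psi^r\zeta$ is also a basis. The spaces $A$ and $P$ have torsion-free cohomology, so their Atiyah--Hirzebruch spectral sequences collapse, and $\zeta=i^*\beta$ for some $\beta\in K^1(P)$. Write $i^*f^*\beta=\sum_\nu b_\nu\psi^\nu\zeta$ with $b_\nu\in\Z$. Since $i^*$ kills decomposables, the Chern character gives
\[
\sum_{j=1}^ra_j\frac{2t^{2j}}{(2j)!}=\sum_{\nu=1}^r b_\nu(e^{\nu t}+e^{-\nu t}-2).
\]
Hence $a_j=\sum_\nu b_\nu\nu^{2j}\equiv\sum_\nu b_\nu\nu$ modulo $2$ for every $j$.

(2) We adapt Adem's argument for spheres, and work with coefficients in $\F_2$. Let $x$ be the generator of highest degree, say $4l+1$. It is an integral class, so $\Sq^1x=0$. Moreover $\Sq^{4l}x=0$. For $E_6/F_4$ this holds because $33>\dim P$. In the other case it holds because $SU(2r+2)$ has no primitive class of degree $8r+1$.

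Suppose that $\Psi$ has two odd degrees, and let $F=\Psi\circ(i\times i):A\times A\to P$. The group $\wt H^*(A\wedge A)$ is concentrated in degrees congruent to $2$ modulo $4$. Hence
\[
F^*x=u\otimes1+1\otimes u,\qquad u=i^*x\neq0.
\]
Let $C$ be the mapping cone of the Hopf construction $A*A\to\Sigma P$ of $F$. There is an exact sequence, compatible with Steenrod squares,
\[
\wt H^{j-2}(P)\xrightarrow{\ \phi\ }\wt H^{j-2}(A\wedge A)\xrightarrow{\ \delta\ }\wt H^j(C)\longrightarrow\wt H^{j-1}(P)\xrightarrow{\ \phi\ }\wt H^{j-1}(A\wedge A),
\]
where $\phi$ is the $A\wedge A$ component of $F^*$. Choose $y\in H^{4l+2}(C)$ mapping to $x$. As in the computation of the Hopf invariant from the type, we have $y^2=\delta(u\otimes u)$. Indeed, lift $y$ to classes relative to the upper and the lower cone of $\Sigma P$. Under the characteristic map $CA\times CA\to C$ these pull back to the coboundaries of $u$ in the two factors, and their product is a lift of $y^2$.

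Every monomial in $H^{8l+2}(P)$ has more than two factors, and $F^*$ kills such monomials. So $\phi=0$ in this degree, and $y^2\neq0$. On the other hand, $\Sq^1y$ and $\Sq^{4l}y$ map to zero in $H^*(P)$. They therefore come from $H^{4l+1}(A\wedge A)=0$ and $H^{8l}(A\wedge A)=0$, respectively. The Adem relation gives
\[
y^2=\Sq^{4l+2}y=\Sq^2\Sq^{4l}y+\Sq^{4l+1}\Sq^1y=0,
\]
a contradiction.
\end{proof}

This proves Theorem \ref{thm:sym}. We finish with the question from \cite{HQ} mentioned in the introduction.

\begin{Prop}\label{prop:iso}
Let $P$ be an orientable compact symmetric space with exterior rational cohomology. Then the isotropy group $K$ of $o$ in the transvection group $G$ is connected.
\end{Prop}

\begin{proof}
Let $K_0$ be the identity component of $K$, and let $\sigma$ be conjugation by $s_o$. The map $\theta$ lifts to the self-map $gK_0\mapsto g\sigma(g)^{-1}K_0$ of the finite cover $G/K_0$. This lift has the same non-zero degree as $\theta$, and it factors through $G\to G/K_0$. So $H^*(G/K_0;\R)\to H^*(G;\R)$ is injective. Consequently the map $H^*(BK_0;\R)\to H^*(G/K_0;\R)$ is zero in positive degrees. By H.~Cartan's theorem \cite[Chapter XI]{GHV}, its kernel is the ideal generated by the image of $H^{>0}(BG;\R)$. It follows that $H^*(BG;\R)\to H^*(BK_0;\R)$ is onto.

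Let $T_0$ be a maximal torus of $K_0$, with Weyl group $W_0$. We have shown that every $W_0$-invariant polynomial on the Lie algebra of $T_0$ extends to a $G$-invariant polynomial. Each component of $K$ contains an element $\kappa$ normalizing $T_0$. It fixes all these polynomials, so it acts on $T_0$ as an element of $W_0$. We may thus choose $\kappa$ in the centralizer $T$ of $T_0$ in $G$.

As for any compact symmetric pair, $T$ is a maximal torus of $G$. So $T_0$ contains regular elements, and $\sigma$ permutes a system of simple roots. The simple roots are coordinates on $T/Z(G)$. Hence the fixed point set of $\sigma$ in $T/Z(G)$ is connected, and equals the image of $T_0$. Since $\sigma(\kappa)=\kappa$, we get $\kappa\in T_0\,Z(G)$. Finally, $K\cap Z(G)$ is trivial because $G$ acts transitively and effectively. Therefore $\kappa\in T_0\subset K_0$.
\end{proof}

\end{document}
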